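\documentclass{amsart}
\usepackage{amssymb}

\title{Caterpillar dualities and directed cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BD}{\mathbf D}
\newcommand{\BT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}

\begin{document}

\begin{abstract}
\noindent We give a short proof of the theorem of Erd\H{o}s, Tardif and Tardos that determines which families of caterpillars have a finite dual. In the product of an input structure with an automaton, the obstructions are the directed walks from one set of vertices to another, and the homomorphisms to the dual are the cuts that block these walks. The automaton need not be deterministic, and the resulting dual has optimal size in the worst case.
\end{abstract}

\maketitle

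\section{Introduction}

Let $\cO$ be a family of relational structures and $\BD$ a finite structure, all of one type. We call $(\cO,\BD)$ a {\em homomorphism duality}, and $\BD$ a {\em dual} of $\cO$, when every structure $\BB$ of this type satisfies the following alternative.
\begin{quote}
Either some member of $\cO$ maps homomorphically to $\BB$, or $\BB$ maps homomorphically to $\BD$, and never both.
\end{quote}
Thus a family with a dual is a complete set of obstructions for a constraint satisfaction problem.

Ne\v{s}et\v{r}il and Tardif determined the finite families with a dual in 2000 (\cite{nt}). In 2008, Carvalho, Dalmau and Krokhin described the structures that are duals of possibly infinite families of caterpillars (\cite{cdk}). The families themselves were characterized in 2012 by Erd\H{o}s, Tardif and Tardos (\cite{ett}). They encoded caterpillars as words and proved that every regular language yields a family with a dual. They deduced that a family of caterpillars has a dual exactly when its upward closure is encoded by a regular language.

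Later work has mostly aimed at greater generality. Erd\H{o}s, P\'alv\"olgyi, Tardif and Tardos treat regular families of forests by an exchange argument on rooted trees (\cite{eptt}). Duals of families of trees have also been obtained from universal structures by Hubi\v{c}ka and Ne\v{s}et\v{r}il (\cite{hn}), and from right adjoints of Datalog programs by ten Cate, Dalmau and Opr\v{s}al (\cite{cdo}). For oriented and edge-colored graphs, Pujol gives another argument for trees, and derives a related result for paths from a theorem of Carrez on automata (\cite{pujol}). For caterpillars, the most direct proof we know of is still the original one. It relates structures to automata by a pair of adjoint functors, takes a deterministic automaton, and verifies the two halves of the duality separately.

Our purpose is to show that the duality is an instance of a familiar alternative: in a digraph, either there is a directed walk from one given set to another, or a cut prevents it. Once the right digraph is written down, the obstructions are its walks and the homomorphisms to the dual are its cuts. Both halves of the duality then follow at once, without functors and without determinism. An automaton with $n$ states gives a dual with at most $2^n$ vertices, whereas determinizing first, as in \cite[Section~5]{ett}, gives only a doubly exponential bound.

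The ingredients are known, and our contribution is the proof that identifies homomorphisms with cuts. For a deterministic automaton, our dual is that of \cite{ett}, and the homomorphism constructed there corresponds to the smallest cut. The encoding and the easy necessity argument also come from \cite{ett}. Sets of states of a nondeterministic automaton were used as a constraint template by Calvanese, De Giacomo, Lenzerini and Vardi in their work on regular path queries (\cite{cglv}). Reachability in the product of a graph and an automaton is the standard way to evaluate such queries (see \cite{mw}).

Section~\ref{prelim} fixes the terminology, and Section~\ref{caterpillars} contains the proof, which uses no outside result. Section~\ref{datalog} gives the consequence for Datalog, and Section~\ref{size} shows that the size of the dual cannot be reduced in general.

\section{Preliminaries}\label{prelim}

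\smallskip\noindent{\em Relational structures.}
We fix a {\em type} $\sigma$, that is, finitely many relation symbols with positive arities. A {\em structure} $\BA$ consists of a finite set $V(\BA)$ of {\em vertices} and, for each $R\in\sigma$ of arity $k$, a set $R(\BA)\subseteq V(\BA)^k$ of {\em hyperedges}. We allow $V(\BA)$ to be empty; this matters only in one degenerate case, noted at the end of Section~\ref{caterpillars}.

\smallskip\noindent{\em Homomorphisms.}
A map $f:V(\BA)\to V(\BB)$ is a {\em homomorphism} if, applied entrywise, it sends $R(\BA)$ into $R(\BB)$ for each $R\in\sigma$. When there is one, we say that $\BA$ {\em maps to} $\BB$ and write $\BA\to\BB$.

\smallskip\noindent{\em Automata.}
An {\em automaton} $N$ over a finite alphabet has a finite set $Q$ of states, sets $I,F\subseteq Q$ of initial and terminal states, and a set of transitions $p\xrightarrow{a}q$, where $p,q\in Q$ and $a$ is a letter. An {\em accepting run} on the word $a_1\cdots a_n$ is a sequence of transitions
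$q_0\xrightarrow{a_1}\cdots\xrightarrow{a_n}q_n$
with $q_0\in I$ and $q_n\in F$. The words with an accepting run form the {\em language of $N$}, and the languages of automata are called {\em regular}.

\smallskip\noindent{\em Cuts.}
Let $S$ and $Z$ be sets of vertices of a digraph, not necessarily disjoint. An {\em $(S,Z)$-cut} is a set of vertices that contains $S$, is disjoint from $Z$, and has no arc leaving it. Directed walks may have length zero.

\begin{lemma}\label{cut}
There is either a directed walk from $S$ to $Z$ or an $(S,Z)$-cut, and never both.
\end{lemma}
\begin{proof}
A directed walk that starts in a cut stays in it. If no directed walk from $S$ reaches $Z$, then the vertices reachable from $S$ form a cut.
\end{proof}

\section{Caterpillars}\label{caterpillars}

As in \cite{ett}, the alphabet $\sigma_2$ has a letter $R^{(i,j)}$ for each $R\in\sigma$ and each pair $i,j$ of positions of $R$, possibly equal. A word $w=a_1\cdots a_n$ over $\sigma_2$ builds a structure $\BT_w$ as follows. Start with a single vertex $v_0$. On reading $a_t=R^{(i,j)}$, add to $R$ a hyperedge whose $i$th entry is $v_{t-1}$ and whose other entries are distinct new vertices, and call its $j$th entry $v_t$. So a letter lengthens the body if $i\neq j$, and attaches a leg if $i=j$. The structures $\BT_w$ are the {\em caterpillars}, and $w$ {\em represents} $\BT_w$. (In \cite{ett} this structure is denoted $\beta^*(\mathbf P_w)$.)

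For vertices $b,c$ of a structure $\BB$ and a letter $a=R^{(i,j)}$, write $b\xrightarrow{a}c$ if some hyperedge in $R(\BB)$ has $i$th entry $b$ and $j$th entry $c$. A {\em $w$-walk} in $\BB$ is a sequence $b_0\xrightarrow{a_1}\cdots\xrightarrow{a_n}b_n$. Then
\begin{equation}\label{walk}
\BT_w\to\BB\quad\Longleftrightarrow\quad\text{$\BB$ has a $w$-walk}.
\end{equation}
Indeed, the images of $v_0,\dots,v_n$ under a homomorphism form a $w$-walk. Conversely, given a $w$-walk, send $v_0$ to $b_0$, and send the successive hyperedges of $\BT_w$ to hyperedges witnessing the successive steps. No conflict arises, since the $t$th hyperedge meets the part built before it only in $v_{t-1}$, which has been sent to $b_{t-1}$.

\begin{lemma}\label{regular}
For every structure $\BA$, the language $\{w:\BT_w\not\to\BA\}$ is regular.
\end{lemma}
\begin{proof}
Take the subsets of $V(\BA)$ as states, with $V(\BA)$ initial and $\emptyset$ terminal. Let the letter $a$ lead from $X$ to $\{y: x\xrightarrow{a}y\text{ for some }x\in X\}$. Reading $w$ leads to the set of last vertices of $w$-walks in $\BA$. By~\eqref{walk}, this set is empty exactly when $\BT_w\not\to\BA$.
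\end{proof}

Now let $N$ be any automaton over $\sigma_2$. We define a structure $\BD(N)$ whose vertices are the sets $X$ with $I\subseteq X\subseteq Q\setminus F$. For $R\in\sigma$ of arity $k$, a tuple $(X_1,\dots,X_k)$ of vertices belongs to $R(\BD(N))$ when
\begin{equation}\label{dual}
p\in X_i\ \Longrightarrow\ q\in X_j
\qquad\text{for all $i,j$ and all transitions } p\xrightarrow{R^{(i,j)}}q .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{ett}}]\label{main}
For every regular language $\cL$ over $\sigma_2$, the family $\cO=\{\BT_w:w\in\cL\}$ has a dual.
\end{theorem}

\begin{proof}
Let $N$ be any automaton with language $\cL$; we show that $\BD(N)$ is a dual. Given a structure $\BB$, form the digraph on $V(\BB)\times Q$ with an arc from $(b,p)$ to $(c,q)$ whenever $b\xrightarrow{a}c$ and $p\xrightarrow{a}q$ for some letter $a$. Put $S=V(\BB)\times I$ and $Z=V(\BB)\times F$.

A directed walk from $S$ to $Z$ is a $w$-walk in $\BB$ paired with an accepting run on $w$, for some word $w$. By~\eqref{walk}, there is one exactly when a member of $\cO$ maps to $\BB$.

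View a set $C\subseteq V(\BB)\times Q$ as the map $f(b)=\{q:(b,q)\in C\}$ from $V(\BB)$ to the subsets of $Q$. To say that $C$ contains $S$ and avoids $Z$ is to say that every $f(b)$ is a vertex of $\BD(N)$. To say that no arc leaves $C$ is to say that $(f(b_1),\dots,f(b_k))$ satisfies~\eqref{dual} for all $R\in\sigma$ and $(b_1,\dots,b_k)\in R(\BB)$. So the $(S,Z)$-cuts are exactly the homomorphisms from $\BB$ to $\BD(N)$, and Lemma~\ref{cut} is the required alternative.
\end{proof}

The characterization of all families of caterpillars with a dual follows.

\begin{theorem}[{\cite[Theorem 3.3]{ett}}]\label{char}
Let $\cL$ be any language over $\sigma_2$, and put
$$
\cO=\{\BT_w:w\in\cL\},\qquad
\cL^+=\{w:\text{some member of $\cO$ maps to }\BT_w\}.
$$
Then $\cO$ has a dual if and only if $\cL^+$ is regular.
\end{theorem}
\begin{proof}
If $\BA$ is a dual of $\cO$, then $\cL^+=\{w:\BT_w\not\to\BA\}$, which is regular by Lemma~\ref{regular}. If $\cL^+$ is regular, then $\cO^+=\{\BT_w:w\in\cL^+\}$ has a dual by Theorem~\ref{main}. It is also a dual of $\cO$, because $\cO\subseteq\cO^+$ and each member of $\cO^+$ receives a homomorphism from a member of $\cO$.
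\end{proof}

The empty word $\varepsilon$ represents a single vertex with no hyperedges. If $\varepsilon\in\cL$, then the only dual of $\cO$ is the empty structure, which is why we allow it. If $\varepsilon\notin\cL$, then no member of $\cO$ maps to $\BT_\varepsilon$. In that case $\BT_\varepsilon$ maps to every dual, so the duals are nonempty.

\section{Datalog programs}\label{datalog}

A {\em caterpillar Datalog program} has unary auxiliary predicates $\rho_1,\dots,\rho_m$. It starts by declaring $\rho_1$ true at every vertex of its input, and then applies rules of the forms
$$
\rho_q(x_j)\leftarrow\rho_p(x_i),\ R(x_1,\dots,x_k)
\qquad\text{and}\qquad
\mathrm{goal}\leftarrow\rho_q(x),
$$
where $R\in\sigma$ and the variables $x_1,\dots,x_k$ are distinct. Following \cite[Section~4]{ett}, we read the program as an automaton $N$ with $Q=\{1,\dots,m\}$ and $I=\{1\}$. A rule of the first form is a transition $p\xrightarrow{R^{(i,j)}}q$, and a rule of the second form makes $q$ terminal.

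On an input $\BB$, the arcs of the digraph in the proof of Theorem~\ref{main} are the possible applications of rules of the first form. Hence the program derives $\rho_q(b)$ exactly when $(b,q)$ is reachable from $S$, and derives its goal exactly when $Z$ is reachable from $S$. Taking $\BD=\BD(N)$, we obtain \cite[Theorem~4.1]{ett} with an explicit bound.

\begin{theorem}
For every caterpillar Datalog program with $m$ auxiliary predicates, there is a structure $\BD$ with at most $2^{m-1}$ vertices such that the program derives its goal on $\BB$ exactly when $\BB\not\to\BD$.
\end{theorem}

For bounded arities, an exponential-time construction for a much larger class of programs is given in \cite{cdo}.

\section{Size of duals}\label{size}

Suppose that $N$ has one initial state, a different state as its only terminal state, and $n$ further states. Then $\BD(N)$ has $2^n$ vertices. Duals of exponential size are known to be unavoidable (\cite{nt2}), and a small example shows that the exact value $2^n$ can be necessary.

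\begin{theorem}
Let $\sigma$ consist of a binary symbol $E$ and unary symbols $U,W$. For each $n\geq1$ there is an automaton as above whose family of caterpillars has no dual with fewer than $2^n$ vertices.
\end{theorem}
\begin{proof}
Let $w=U^{(1,1)}(E^{(1,2)})^{n-1}W^{(1,1)}$. The automaton consisting of a path labeled $w$ has $n+2$ states and language $\{w\}$. The caterpillar $\BT_w$ is a directed path with $n-1$ arcs from a vertex in $U$ to a vertex in $W$. Let $\BA$ be a dual of $\{\BT_w\}$. Since $\BA\to\BA$, we have $\BT_w\not\to\BA$.

Put $J=\{0,\dots,n-1\}$. For $X\subseteq J$, let $\BB_X$ be the directed path on the integers $-(n-1),\dots,n-1$, with arcs $(t,t+1)$ and with
$$
U(\BB_X)=\{-i:i\in X\},\qquad W(\BB_X)=\{n-1-i:i\in J\setminus X\}.
$$
Following $n-1$ arcs from $-i$ leads to $n-1-i$, so $\BT_w\not\to\BB_X$. Hence there is a homomorphism $f_X$ from $\BB_X$ to $\BA$. If $i\in X\setminus Y$ and $f_X(0)=f_Y(0)$, then
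$$
f_X(-i),\ \dots,\ f_X(0)=f_Y(0),\ \dots,\ f_Y(n-1-i)
$$
is a homomorphic image of $\BT_w$ in $\BA$, which is impossible. So the $2^n$ vertices $f_X(0)$ are distinct.
\end{proof}

\end{document}
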